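\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{Remarks}[prop]{Remarks}

\def\CP{\mathbb{CP}^2}
\def\CPb{\overline{\mathbb{CP}}{}^2}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\inter{\mathop{\rm int}\nolimits}
\def\SW{\mathop{\rm SW}\nolimits}

\begin{document}
\title{Infinite order corks in small 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed a cork in a 4--manifold homeomorphic to $\CP\#2\CPb$ so that no two powers of its boundary diffeomorphism yield diffeomorphic manifolds. This lowers the second Betti number in Gompf's theorem on infinite order corks from 10 to 3. The same cork works for the homeomorphism type of $p\CP\#q\CPb$ whenever $p$ is odd and $q>p$.
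\end{abstract}
\maketitle

\section{Introduction}

Two smooth structures on a closed, simply connected 4--manifold always differ by regluing a contractible piece. This phenomenon was found by Akbulut \cite{A} and proved in general in \cite{CFHS}, \cite{M}. Melvin and Schwartz \cite{MS} showed that one piece and the powers of one gluing map account for any finite list of smooth structures. For infinite lists the corresponding statement is false, by work of Tange \cite{T2} and Yasui \cite{Y}. Thus, knowing that a manifold has infinitely many smooth structures does not tell us whether infinitely many of them come from a single cork. Gompf \cite{G} gave the first examples where they do, using knot surgery on the elliptic surfaces $E(n)$. His theorem has been extended to larger groups of gluing maps \cite{T1}, \cite{Ma} and to Stein corks \cite{Te}. These extensions do not shrink the ambient manifold. As far as we know, the smallest one so far is Gompf's $E(1)=\CP\#9\CPb$.

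Infinite families of smooth structures are known on much smaller manifolds. After the exotic copies of $\CP\#3\CPb$ in \cite{AP1} and \cite{BK}, Fintushel, Park and Stern \cite{FPS} obtained such families by surgery on a nullhomologous torus. Akhmedov and Park \cite{AP2} reached $p\CP\#(p+1)\CPb$ for every odd $p$ (see also \cite{FSp} for $p=1$). We show that infinite order corks occur in all of these homeomorphism types and their blowups.

\begin{de}
As in \cite{G}, a {\em cork} is a pair $(C,f)$, where $C$ is a compact, contractible, smooth 4--manifold and $f$ is a self-diffeomorphism of $\partial C$. For an embedding $C\subset X$, put $X_k=(X-\inter C)\cup_{f^k}C$. Following \cite{AKMR}, we call the embedding {\em $\Z$--effective} if the manifolds $X_k$, $k\in\Z$, are pairwise nondiffeomorphic.
\end{de}

\noindent Each $X_k$ is homeomorphic to $X$, by Freedman \cite{F}. Our main result is proved in Section~\ref{Cork}.

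\begin{thm}\label{main}
There is a cork $(C,f)$ with the following property. For every odd $p\ge1$ and every $q>p$, it has a $\Z$--effective embedding in a closed symplectic 4--manifold $X$ homeomorphic to $p\CP\#q\CPb$. In particular, $X$ can be homeomorphic to $\CP\#2\CPb$.
\end{thm}

\begin{cor}
Every closed, simply connected, nonspin smooth 4--manifold with odd $b^+$ and negative signature is homeomorphic to a manifold in which $C$ embeds $\Z$--effectively.
\end{cor}

\begin{proof}
Its intersection form is odd and indefinite, hence diagonal. Apply \cite{F}.
\end{proof}

\noindent When $b^+$ is even, the Seiberg--Witten invariants of a simply connected manifold vanish. So the corollary covers every simply connected, nonspin homeomorphism type of negative signature in which these invariants could detect a cork.

Gompf's embedding is built around a homologically essential torus of square zero and its vanishing cycles, and the torus survives in every $X_k$. That is not possible when $b^+=1$ and $b^-\le8$. A basic class then has positive square, whereas the adjunction inequality would make it orthogonal to the torus. Nevertheless, our cork has nearly the same form as his. Let $Q$ be the exterior of a knot in $S^3$ and $I=[-1,1]$. The {\em longitudinal twist} $\tau$ of $I\times\partial Q$ turns the tori $\{s\}\times\partial Q$ once around the longitude as $s$ runs through $I$. It extends by the identity over any 3--manifold containing $I\times\partial Q$.

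\begin{thm}\label{form}
In Theorem~\ref{main}, we can take $C$ to be obtained from a thickened knot exterior $I\times Q$ by attaching 1-- and 2--handles to $\{1\}\times Q$, with $f=\tau^4$. When $q=p+1$, all of the manifolds $X_k$ are irreducible.
\end{thm}

\noindent Here {\em irreducible} means that every smooth connected sum decomposition has a summand homeomorphic to $S^4$.

The closed manifolds are made by the reverse engineering method of \cite{FPS}, and are close relatives of those in \cite{AP2}. We do not claim that their smooth structures are new. The new point is that the surgery torus can be made to bound a knot exterior whose complement is simply connected. We produce this knot exterior by surgering a hypersurface along two disks, one on each side, an idea taken from \cite{G}. In place of vanishing cycles, we use two disks found in the blown-up symmetric square of an elliptic curve, after a symplectic sum. A handle argument from the proof of the cork theorem then enlarges the thickened knot exterior to $C$.

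Exotic structures on small manifolds of signature zero, including $S^2\times S^2$ and $\CP\#\CPb$, have been announced very recently \cite{Ba}, \cite{Pe}. Our method does not reach these (see Remark~\ref{rem}(a)), so we leave open:

\begin{ques}
Is there a $\Z$--effective cork in a manifold homeomorphic to $S^2\times S^2$ or $\CP\#\CPb$?
\end{ques}

\section{Constructing the manifolds}\label{Man}

We write $\nu$ for a closed tubular neighborhood, and use two standard operations. The symplectic sum \cite{Gs} along symplectic surfaces of square zero can be formed with any orientation-reversing identification of their normal bundles. Symplectic surfaces meeting them once, positively and transversely, can be joined to a symplectic surface in the sum. Luttinger surgery \cite{ADK} refills the exterior of a Lagrangian torus so as to kill the meridian plus a multiple of a Lagrangian pushoff of a curve. It produces a symplectic manifold and leaves the form unchanged on the exterior.

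Let $\Sigma=\Sigma_1\cup_\delta\Sigma_2$ be a genus 2 surface, split by a circle $\delta$ into punctured tori. Let $\varphi$ be the monodromy of the trefoil, acting on a punctured torus. Choose oriented circles $a$ and $b=\varphi(a)$ in $\Sigma_1$ that meet once transversely. A {\em connecting arc} is an embedded arc $\omega\subset\Sigma$ from $a-b$ to $b-a$, with interior disjoint from $a\cup b$, for which $\Sigma-(a\cup b\cup\omega)$ is connected. A knot in $\Sigma\times(-2,2)$ is {\em banded along $\omega$} if it is an oriented band sum of $-a\times\{1\}$ and $b\times\{-1\}$, using a thin band whose core projects homeomorphically onto $\omega$. If two connecting arcs are isotopic through connecting arcs, then knots banded along them agree up to isotopy and full twists in the band.

\begin{lem}\label{block}
There is a closed symplectic 4--manifold $R$, with $\chi(R)=1$ and $\sigma(R)=-1$, that contains $\Sigma$ as a symplectic surface of square zero. For a suitable framing $\partial\nu\Sigma=\Sigma\times S^1$, with angular coordinate $\theta$, the following hold.
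\begin{itemize}
\item[(a)] There are a sphere $S_0$ of square $-1$ and a disjoint torus $B'$ of square $0$ in $R$. They meet $\Sigma$ once each, positively and transversely, at points $e$ and $e'$ of $\Sigma_2$.
\item[(b)] The image of $\pi_1(\Sigma_2)$ in $\pi_1(R)$ is solvable and normally generates $\pi_1(R)$.
\item[(c)] There are disjoint, properly embedded disks $D_\pm\subset R-\inter\nu\Sigma$ that miss $S_0$, with $\pm\sin\theta>0$ on $\partial D_\pm$. The map $(z,\theta)\mapsto(z,\sqrt2\cos\theta)$ sends $\partial D_\pm$ to knots $L_\pm$ banded along connecting arcs $\omega_\pm$. These two arcs miss $e$, and they are isotopic in $\Sigma$ through connecting arcs.
\end{itemize}
\end{lem}

\begin{proof}
Let $E$ be an elliptic curve and $t\in E$ a point of order 2. Addition exhibits the symmetric square $P_0$ of $E$ as a $\mathbb{CP}^1$--bundle over $E$. Consider the curves
$$F_0=\{\{0,z\}: z\in E\},\qquad B=\{\{z,z+t\}: z\in E\}.$$
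The first is a section, which we identify with the base. The second is an unbranched double cover of the base. Their preimages in $E\times E$ are $(0\times E)\cup(E\times0)$ and the graph of translation by $t$. Hence $F_0^2=1$ and $B^2=0$, and the curves meet transversely in the single point $o=\{0,t\}$.

Choose a closed geodesic through $o$ in the base, over which $B$ is disconnected. Give an annular neighborhood $A$ of it a holomorphic coordinate $w=u+iv$, with $u\in\R/2\pi\Z$, so that the geodesic is $v=0$ and $o$ is $w=0$. Over $A$ we have $B=B_1\sqcup B_2$, with $o\in B_1$. Blow up $P_0$ at the point $e\in F_0$ given by $w=\pi$. Call the result $P$, the exceptional sphere $S_0$, and the proper transform of $F_0$ simply $F$. Then $F^2=0$.

Let $M$ be the torus bundle obtained by 0--surgery on the trefoil. The symplectic torus bundle $S^1\times M\to T^2$ has a symplectic section of square zero. Let $R$ be the sum of $P$ and $S^1\times M$ along $B$ and this section, matching the core of $B_1$ with the base circle of $M$. Thus $\nu B$ is replaced by a bundle $\mathcal E\to B$ with fiber $\Sigma_1$, whose monodromy around the core of $B_1$ is $\varphi$. We are free to modify the gluing by a rotation of the normal circles that winds any number of times around this core, and we will fix that number below. The surface $\Sigma$ is the union of the fiber $\Sigma_1=\mathcal E_o$ with $\Sigma_2=F-\inter\nu B$. The values of $\chi$ and $\sigma$ are those of $P$, and (a) holds with $B'$ a parallel copy of $B$.

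The complement $P_0-B$ is a bundle over $E$ whose fiber is an open annulus. So $\pi_1(P-B)$ is an extension of $\Z^2$ by the cyclic group generated by a meridian of $B$, and is solvable. Since $F_0$ is a section and $\delta$ is a meridian of $B$, the group $\pi_1(\Sigma_2)$ maps onto it. Moreover, $\mathcal E$ is the product of a circle with the trefoil exterior, so its fundamental group is normally generated by that of its boundary. This proves (b).

Next we choose the framing. Over $A$, the complement of $B_2$ in $P_0$ is a line bundle with zero section $F_0$, and $B_1$ is the graph of a section $g$ whose only zero is a simple one at $o$. Near $o$, choose the fiber coordinate $\zeta$ so that $g(w)=w$, and take $\nu F$ and $\nu B$ to be $|\zeta|\le\epsilon$ and $|w-\zeta|\le\epsilon$. Let $\theta$ be an angular coordinate on the trivial normal bundle of $F$ that equals $\arg\zeta$ near $o$. The direction of $g$ gives a circle-valued function $\theta(g)$ on $A-\{o,e\}$. It equals $\arg w$ near $o$. It has degree $-1$ around $e$, since blowing up divides the normal coordinate by $w-\pi$. The function $\arg(\sin u+iv)$ also has degree $-1$ around $e$, and a small adjustment makes it equal $\arg w$ near $o$. The difference of these two functions, taken outside a small disk about $e$, therefore extends over $A$. It then extends over $F$, because $A$ is nonseparating. After changing $\theta$ by this extension, we have
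\begin{equation}\label{sign}
\sin\theta(g(w))\ \text{ has the same sign as }v
\end{equation}
for $w\ne o$ outside the small disk. Let $\Delta=B\cap\nu F$. The part of $\partial\nu\Sigma$ over $\Sigma_1$ is $\mathcal E|_{\partial\Delta}=\Sigma_1\times\partial\Delta$, and we extend $\theta$ over it as the angle on $\partial\Delta$.

For $s\in[-1,1]$, choose a smooth family of simple loops $\lambda_s$ that run once around $A$ from $o$ to $o$. We require that $\lambda_s$ begin along the ray $\arg w=s\pi/4$ and end along the ray $\arg w=\pi-s\pi/4$. We also require that $\lambda_{\pm1}-\{o\}$ lie in $\pm v>0$ and avoid the small disk about $e$. Put
$$H_s=\{c\,g(w): w\in\lambda_s,\ 0\le c\le1\}\subset P_0.$$
Deleting thin neighborhoods of $B$ and $F_0$ from $H_s$ leaves a bigon $H'_s$. One side of it lies over the arc $\lambda_s\cap\Sigma_2$. The other lies in $\partial\nu B$, over an arc $\lambda'_s$ of $B-\inter\Delta$. For $s=\pm1$ these bigons lift to $P$, where they are disjoint from each other and from $S_0$.

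By a {\em lasso} in $\Sigma_1$ we mean a nonseparating oriented circle together with an arc, its {\em tail}, joining it to $\delta$. Choose a continuous family of lassos in the fibers of $\mathcal E$ over $\lambda'_0$, with tails ending on $H'_0$ and with initial circle $a$. The final circle is isotopic to $\varphi(a)$, so we can take it to be $b$. Since $\Sigma_1$ cut along $b$ is a pair of pants, a further isotopy moves the final tail off $a$. The initial and final tails are now spanning arcs, with distinct endpoints, of the annulus obtained by cutting $\Sigma_1$ along $a\cup b$. Our freedom in gluing $\mathcal E$ twists the final tail about $\delta$ any number of times. We use it to make the two tails disjoint.

The endpoints of these two tails on $\delta$ remain distinct as $s$ varies. By isotopy extension, we get such a family of lassos over every $\lambda'_s$, depending continuously on $s$. Let $\omega_s$ be the union of the initial and final tails with $\lambda_s\cap\Sigma_2$. The tails cut the annulus into two pieces, both adjacent to $\delta$, and $\lambda_s$ does not separate $\Sigma_2$. Thus each $\omega_s$ is a connecting arc.

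For $s=\pm1$, the circles of the lassos sweep out a proper annulus in $R-\inter\nu\Sigma$, running from $a\times\{\pm\pi/4\}$ to $b\times\{\pm3\pi/4\}$. The tails, together with $H'_{\pm1}$, sweep out a disk. The boundary of this disk consists of a spanning arc of the annulus and an arc in $\Sigma\times S^1$ lying over $\omega_\pm=\omega_{\pm1}$. By \eqref{sign}, we have $\pm\sin\theta>0$ on the latter arc. Cut the annulus along the spanning arc and attach two parallel copies of the disk. The result is a disk $D_\pm$ as required in (c).
\end{proof}

We now assemble the closed manifolds. Let $\psi$ be an area-preserving diffeomorphism of $\Sigma$ that is the identity on $\Sigma_1$ and near $e$ and $e'$. On $\Sigma_2$, let it be isotopic rel boundary to $\varphi$ composed with $m$ Dehn twists about $\delta$. The integer $m$ will be chosen in Lemma~\ref{knot}. Form the mapping torus
$$\widehat V=\Sigma\times[-5,5]\,/\,(z,5)\sim(\psi(z),-5),$$
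with second coordinate $y$. It contains $\Sigma_1\times S^1$. Let $V$ be the exterior of the knot $a\times\{3\}$ in $\widehat V$. On $\partial V$, denote the meridian by $\alpha$ and the pushoff within the fiber again by $a$. The curve $\alpha$ bounds a punctured copy of the torus $b\times S^1$ in $V$.

Let $a'\subset\Sigma_1$ be a close parallel of $a$, on the side away from the arcs $\omega_\pm$. It misses $a\cup\omega_\pm$ and meets $b$ once. Let $\rho$ be the diffeomorphism of $\widehat V$, supported in a thin neighborhood of $a'\times S^1$, that turns the $S^1$ factor once as we cross this neighborhood. Set
$$Z_0=\widehat V\times[-5,5]\,/\,(z,5)\sim(\rho(z),-5),$$
with last coordinate $x$. This manifold is obtained from $\widehat V\times S^1$, with the symplectic form given by the area form of $\Sigma$ plus $dx\wedge dy$, by Luttinger surgery on $a'\times S^1\times\{5\}$. So it is symplectic. The fibers $\Sigma_{(x,y)}$ away from $x=\pm5$ are symplectic, and the torus $T$ swept out by $a\times\{3\}$ is Lagrangian. We have $\partial\nu T=\partial V\times S^1$, and the last factor $\xi$ is a Lagrangian pushoff.

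Let $Z_1$ be the symplectic sum of $Z_0$ and $R$ along $\Sigma_{(0,0)}$. Explicitly, remove $\Sigma\times\{x^2+y^2<2\}$ and glue in $R-\inter\nu\Sigma$ by $(x,y)=\sqrt2(\pm\sin\theta,\cos\theta)$, with the sign dictated by orientations. After relabeling the disks if necessary, $\partial D_\pm$ lies in $\pm x>0$. Put
$$\Sigma_*=\Sigma_{(0,-3)},\qquad \Omega=Z_1-\inter(\nu T\cup\nu\Sigma_*).$$
The cork will lie in $\Omega$.

To vary $b^+$, write $p=2r-1$. Let $G$ be a closed surface of genus $r-1$, with a standard system of curves $\gamma_1,\dots,\gamma_{2r-2}$. Choose disjoint parallels $a_j$ of $a$. Obtain $N$ from $\Sigma\times G$ by Luttinger surgery on each $a_j\times\gamma_j$, killing the meridian plus $\gamma_j$. Then $\pi_1(N)$ is normally generated by the fundamental group of a fiber $\Sigma$. Indeed, each surgery torus is met once by a torus $b\times\gamma$ that misses the others, where $\gamma$ is parallel to the curve dual to $\gamma_j$. Killing $\pi_1(\Sigma)$ therefore kills the meridians, and hence every $\gamma_j$.

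Let $Z$ be the symplectic sum of $Z_1$ and $N$ along $\Sigma_*$ and a fiber. For $n\in\Z$, let $Y_n$ be obtained from $Z-\inter\nu T$ by gluing in $T^2\times D^2$ so that $\xi+n\alpha$ bounds a disk. Then
\begin{equation}\label{numbers}
\chi(Y_n)=\chi(Z)=4r+1,\qquad\sigma(Y_n)=\sigma(Z)=-1.
\end{equation}
The manifolds $Y_{\pm1}$ are Luttinger surgeries on $Z$, so they are symplectic.

\section{Constructing the cork}\label{Cork}

Identify $V$ with the hypersurface $V\times\{-5\}\subset\Omega$. We will surger it along the disks $D_\pm$, after extending them to meet it from opposite sides. First extend $D_-$ by an annulus parallel to the $x$--axis, so that its boundary is the knot $L=L_-$ in $V$.

The extension of $D_+$ needs more care. Let $V(a)$ be the Dehn filling of $V$ along $a$. The band of $L$, the part of $a\times[1,3]$ in $V$, and a meridian disk of the filling together form a disk $\Gamma\subset V(a)$. It meets $L$ exactly in an arc of $\partial\Gamma$, and pushing this arc across $\Gamma$ carries $L$ to $b\times\{-1\}$. The disk $\Gamma$ misses the support of $\rho$.

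Let $L'$ be the parallel of $L$ that bounds a parallel of $D_-$. By concentrating its twisting over a short arc of $b$, we can assume that it is the pushoff into $\Gamma$ along $L\cap\Gamma$, and the pushoff within $\Sigma\times\{-1\}$ on the support of $\rho$. Then $L'$ cuts off a smaller disk $\Gamma'\subset\Gamma$, which is disjoint from $L$ and contains a narrower band. By Lemma~\ref{block}(c), the knot $L_+$ is isotopic in $\Sigma\times(-2,2)$ to a knot $L''$ made from $L'$ by putting full twists in the narrower band. Extend $D_+$ in the direction of increasing $x$, tracing out this isotopy on the way, until its boundary is $L''\times\{5\}$. As a knot in $V$, this boundary is
$$\ell=\rho(L'').$$
It misses $L$, because on the support of $\rho$ the knots $L$ and $L''$ have disjoint projections to $\Sigma$.

Let $\eta=\{z_0\}\times S^1$, where $z_0\in a'$ lies just beyond the projection of $L'$, on the side away from that of $L$. We record two facts.
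\begin{itemize}
\item[(i)] The knot $\rho(L')$ is isotopic in $V-L$ to a band sum of $L'$ and $\eta$.
\item[(ii)] The knots $\ell$ and $\rho(L')$ are homotopic in $V-L$, and isotopic in $V(a)-L$.
\end{itemize}
The first holds because $L'$ crosses the support of $\rho$ exactly once. For the second, full twists in the narrower band can be removed by crossing changes of the knot with itself. In $V(a)$ they can instead be removed by an isotopy that shrinks the twisted copy of $\Gamma'$ and then expands it along $\Gamma'$. Both operations avoid $L$ and the support of $\rho$.

The extended disks $D_\pm$ are disjoint and meet $V$ only in their boundaries. Let $Q\subset\Omega$ be obtained from $V$ by ambient surgery along both, that is, by replacing $\nu L\cup\nu\ell$ with the normal circle bundles of the disks. Then $\partial Q=\partial V$, and abstractly $Q$ is an integral surgery on $L\cup\ell\subset V$.

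\begin{lem}\label{knot}
For a suitable $m$, the manifold $Q$ is the exterior of a knot in $S^3$, with meridian $a$ and longitude $\alpha$.
\end{lem}

\begin{proof}
By (ii), the filling $Q(a)$ is an integral surgery on $L\cup\rho(L')$ in $V(a)$. By (i), a handle slide replaces $\rho(L')$ by $\eta$. Since $\eta$ misses $\Gamma$, we can then replace $L$ by $b\times\{-1\}$. So $Q(a)$ is obtained from $\widehat V$ by surgery on three curves in $\Sigma_1\times S^1$. These are $a\times\{3\}$, framed by the fiber, and $b\times\{-1\}$ and $\eta$, with some integral framings. The framings do not depend on $m$, since everything has taken place over $\Sigma\times[-4,4]$ and $\Sigma_1\times S^1$.

Let $\Sigma_0\subset\Sigma_1$ be a thin regular neighborhood of $a\cup b$, missing $z_0$. We claim that the first two surgeries turn $\Sigma_0\times S^1$ into a solid torus with meridian $\partial\Sigma_0$. The first surgery compresses $\Sigma_0\times\{3\}$ to a disk. Cutting along this disk and along $\Sigma_0\times\{5\}$ leaves two solid tori. Each is a product $\Sigma_0\times(\text{interval})$ with a 2--handle attached along $a$. The curve $b\times\{-1\}$ is a core of one of them, so the second surgery changes its meridian from $a$ to a curve meeting $a$ once. Regluing along $\Sigma_0\times\{5\}$ now gives a ball, which proves the claim.

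Hence the first two surgeries turn $\Sigma_1\times S^1$ into a solid torus with meridian $\delta$, and $\eta$ is a core of it. The third surgery yields a solid torus with meridian $(\mathrm{point}\times S^1)+j\delta$, for an integer $j$ independent of $m$. The rest of $\widehat V$ is the mapping torus of $\psi|\Sigma_2$. This is the trefoil exterior, with meridian $(\mathrm{point}\times S^1)\pm m\delta$. Choose $m$ so that these two slopes agree. Then $Q(a)=S^3$.

Finally, the closed surface $\Sigma\times\{-3\}$ meets $\ell$ once and misses $L$, while $a'\times S^1$ meets each of them once. So the meridians of $L$ and $\ell$ are nullhomologous in $V-(L\cup\ell)$. Since $\alpha$ is nullhomologous in $V$, it is then nullhomologous in $Q$.
\end{proof}

Fix this $m$. Let $I\times Q\subset\Omega$ be a bicollar, with the $I$ factor running in the $\xi$ direction along $\partial Q$. Let $W$ be the closure of its complement in $\Omega$.

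\begin{lem}\label{group}
The manifold $W$ is simply connected.
\end{lem}

\begin{proof}
Let $U$ be $\Omega$ cut open along $V$. Thus $U$ is $V\times[-5,5]$, with $R$ summed in and $\nu\Sigma_*$ removed. Ambient surgery transfers a neighborhood of each disk to the other side of the hypersurface. So $W$ is obtained from the exterior of $D_-\cup D_+$ in $U$ by attaching 2--handles along $\ell\times\{-5\}$ and $\rho^{-1}(L)\times\{5\}$. We show in turn that various loops of this exterior die in $\pi_1(W)$.

The loop $L'\times\{-5\}$ bounds a parallel of $D_-$, and $\ell\times\{-5\}$ bounds the core of a handle. By (i) and (ii), the loop $\eta\times\{-5\}$ dies. It is an essential circle on the torus $a'\times S^1\times\{-5\}$, which meets $D_-$ once and misses $D_+$. The meridian of $D_-$ is thus a commutator with a trivial entry, so it dies. We may now fill $D_-$ back in.

The torus $a'\times S^1$ in $\partial(R-\inter\nu\Sigma)=\Sigma\times S^1$ meets $D_+$ once. Since $\omega_+$ is a connecting arc, the circle $\{z_0\}\times S^1$ on this torus is homotopic to $\{e\}\times S^1$ in the complement of $\partial D_+$. The latter circle bounds the punctured sphere $S_0$, which misses $D_+$. So the meridian of $D_+$ also dies, and $\pi_1(W)$ is a quotient of $\pi_1(U)$.

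In $V\times\{5\}$, the attaching circle $\rho^{-1}(L)$ is homotopic to a band sum of $L$ and $\eta$. There $L$ is homotopic to $L''$, which bounds $D_+$. Hence $\eta\times\{5\}$ dies. The meridian of $\Sigma_{(0,0)}$ dies because of $S_0$. The part of $\eta\times[-5,5]$ lying in $U$ is a planar surface bounded by $\eta\times\{\pm5\}$ and meridians of $\Sigma_{(0,0)}$ and $\Sigma_*$. So the meridian of $\Sigma_*$ dies as well. By van Kampen's theorem, $\pi_1(W)$ is therefore a quotient of the pushout
$$\pi_1(V)*_{\pi_1(\Sigma)}\pi_1(R)$$
in which $\eta$ is trivial.

Choose a base point on $\delta$, and let $\Pi$ be the image of $\pi_1(\Sigma_2)$ in $\pi_1(W)$. The $y$--circle through the base point is freely homotopic to $\eta$ in $V$, and conjugation by it acts on $\pi_1(\Sigma_2)$ as $\psi^{\pm1}$. Since $\psi_*-1=\varphi_*-1$ is invertible on $H_1(\Sigma_2)$, the group $\Pi$ is perfect. It is also solvable, by Lemma~\ref{block}(b), so it is trivial. The same lemma now shows that $\pi_1(R)$ dies, and with it $\pi_1(\Sigma)$. Then $\alpha$ dies, as it bounds the punctured torus $b\times S^1$. What remains is a quotient of $\pi_1(\widehat V)$. This is generated by $\pi_1(\Sigma)$ and the $y$--circle, which have both died.
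\end{proof}

The next lemma is a relative version of an argument used to prove the cork theorem \cite{CFHS}, \cite{M}, \cite{K}.

\begin{lem}\label{enlarge}
There is a contractible $C\subset\Omega$, obtained from $I\times Q$ by attaching 1-- and 2--handles to $\{1\}\times Q$, with $C\cap\partial\Omega=I\times\partial Q$.
\end{lem}

\begin{proof}
Choose a handle decomposition of $W$ relative to $\{1\}\times Q$, with no 0--handles and with, say, $h$ 1--handles. The level $Q_1$ above the 1--handles has fundamental group $\pi_1(Q)*\langle x_1,\dots,x_h\rangle$. By Lemma~\ref{group}, the attaching circles of the 2--handles normally generate this group. Introduce $h+1$ canceling pairs of 2-- and 3--handles. By sliding a new 2--handle over the old ones, we can make its attaching circle represent any conjugacy class in $\pi_1(Q_1)$. Arrange for the new circles to represent $x_1,\dots,x_h$ and $a$.

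Let $C$ consist of $I\times Q$, the 1--handles and the new 2--handles. By Lemma~\ref{knot}, the meridian $a$ normally generates $\pi_1(Q)$, so $C$ is simply connected. It has the homotopy type of a 2--complex with Euler characteristic 1, so it is contractible.
\end{proof}

Each $Y_n$ is made from $W$ by adding $I\times Q$, $T^2\times D^2$ and $N-\inter\nu\Sigma$. Each piece is attached along a connected set whose fundamental group normally generates that of the piece. So $Y_n$ is simply connected. By \eqref{numbers} and \cite{F}, it is homeomorphic to $p\CP\#(p+1)\CPb$.

We compute its Seiberg--Witten invariant as in \cite{FPS}. When $p=1$, we mean the small perturbation invariant. This is well defined up to sign because $b^-\le9$, and it satisfies the adjunction inequality (see \cite{FSp}). That inequality says that $|\kappa\cdot J|+J^2\le2\,\mathrm{genus}(J)-2$ for a basic class $\kappa$ and a homologically essential embedded surface $J$ of positive genus and nonnegative square \cite{KM}.

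\begin{lem}\label{SW}
The Seiberg--Witten invariant of $Y_n$ vanishes outside a pair of classes $\pm K_n$, where its absolute value is $|n|$. These classes have square $8r-1$.
\end{lem}

\begin{proof}
We first find a basis of $H_2(Y_n)$ represented by surfaces in $Z-\nu T$. Let $\Sigma$ be a fiber. Join $S_0$ to the sections of $Z_0$ and $N$ through $e$, to get a surface $S$ of genus $r$ and square $-1$. Likewise, join $B'$ to the sections through $e'$, to get a disjoint surface $S'$ of genus $r+1$ and square $0$. Each meets $\Sigma$ once. Thus $\Sigma$ and $S'$ form a hyperbolic pair, and $S-S'$ is orthogonal to them, with square $-1$. The products of the curves $\gamma_j$ with two dual circles in $\Sigma_2-\{e,e'\}$ give $2r-2$ further hyperbolic pairs, represented by tori. Altogether we have a unimodular lattice of rank $4r-1=b_2(Y_n)$, so this is a basis.

Let $\kappa$ be a basic class. By adjunction it vanishes on the tori. Let $\kappa_1$, $\kappa_2$ and $\kappa_3$ be its values on $\Sigma$, $S'$ and $S-S'$. Then $|\kappa_1|\le2$ and $|\kappa_2|\le2r$, and $\kappa_3$ is odd. The moduli space has nonnegative dimension, so
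$$2\kappa_1\kappa_2-\kappa_3^2=\kappa^2\ge2\chi+3\sigma=8r-1.$$
After replacing $\kappa$ by $-\kappa$ if necessary, this forces $\kappa_1=2$, $\kappa_2=2r$ and $\kappa_3=\pm1$. The class $S+\Sigma$ has square 1 and is represented by a surface of genus $r+2$. Adjunction gives $\kappa_3+2r+3\le2r+2$, so $\kappa_3=-1$. Call the resulting class $K_n$.

The core torus of $Y_0$ is nullhomologous, since it is parallel to $\partial V$, and $\alpha$ is nullhomologous in its exterior. In this situation, the formula of Morgan, Mrowka and Szab\'o \cite{MMS} reads
$$\SW_{Y_n}(K_n)=\SW_{Y_0}(K_0)+n\sum_{i\in\Z}\SW_Z(K_Z+2i[T]).$$
(See the proof of \cite[Theorem~1]{FPS}, which includes the case $b^+=1$.) Here $K_Z$ is a characteristic class agreeing with $K_n$ on the exterior of $T$.

By Taubes \cite{Ta1}, the canonical classes of $Y_{\pm1}$ have invariant $\pm1$. When $p=1$, this requires that the canonical class pair positively with the symplectic form. That holds because both classes have positive square and pair positively with $\Sigma$, which has square zero. It follows that the canonical classes are $K_{\pm1}$, and that we can take $K_Z$ to be the canonical class of $Z$.

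Now $b^+(Z)>1$, by \eqref{numbers} and the fact that $b_1(Z)>0$. The class $[T]$ has infinite order, since $T$ meets a torus $b\times S^1$ once, and it has symplectic area zero. By \cite{Ta2}, no basic class other than $K_Z$ has the same pairing with the symplectic form as $K_Z$. So the sum equals $\SW_Z(K_Z)=\pm1$. Since the left side of the formula is $\pm1$ for both $n=1$ and $n=-1$, we get $\SW_{Y_0}(K_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C\subset\Omega$ from Lemma~\ref{enlarge}, and let $f=\tau^4$. Neither depends on $p$ or $q$. The support of $\tau$ is $I\times\partial Q\subset\partial\nu T$. So regluing $C\subset Y_n$ by $\tau^j$ is the same as regluing the adjacent $T^2\times D^2$ by this twist of its boundary. By Lemma~\ref{knot}, the twist is along $\alpha$. With its direction suitably chosen, it changes the filling curve $\xi+n\alpha$ to $\xi+(n+j)\alpha$, and so changes $Y_n$ to $Y_{n+j}$.

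Let $X$ be $Y_1$ blown up at $q-p-1$ points outside $C$. It is symplectic and homeomorphic to $p\CP\#q\CPb$, and
$$X_k=Y_{4k+1}\#(q-p-1)\CPb.$$
Let $\mu(X_k)$ be the largest absolute value of a Seiberg--Witten invariant of $X_k$, allowing both chambers if $p=1$. Since the signature is nonzero, $\mu$ is preserved by all diffeomorphisms between these manifolds. By the blowup formula \cite{FSb}, we have $\mu(X_k)=\mu(Y_{4k+1})$. If $p>1$, this equals $|4k+1|$ by Lemma~\ref{SW}. If $p=1$, it equals $|4k+1|$ or $|4k+1|+1$, because crossing the wall changes an invariant by at most 1 \cite{KM}. In either case, $\mu(X_k)$ determines the odd number $|4k+1|$, which determines $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{form}]
The description of $(C,f)$ follows from Lemmas~\ref{knot} and~\ref{enlarge}. When $q=p+1$, we have $X_k=Y_n$ with $n\ne0$, and irreducibility follows by the usual argument. In any connected sum decomposition, one summand has $b^+=0$. This is automatic if $p=1$, and otherwise holds because the Seiberg--Witten invariant is nonzero. If that summand is not homeomorphic to $S^4$, Donaldson's theorem \cite{D} provides a class $\varepsilon$ of square $-1$ in it. By the gluing formula for negative definite summands \cite{KMT}, reflection in $\varepsilon$ preserves the set of basic classes. It sends $K_n$ to $K_n+2(K_n\cdot\varepsilon)\varepsilon$. This is not $K_n$, since $K_n\cdot\varepsilon$ is odd, and it is not $-K_n$, since $K_n^2>0$. That contradicts Lemma~\ref{SW}.
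\end{proof}

\begin{Remarks}\label{rem}
(a) The blowup in Lemma~\ref{block} accounts for the signature of $Y_n$, and it is used three times. It makes the square of $\Sigma$ zero. It supplies the point of degree $-1$ between $\lambda_{-1}$ and $\lambda_1$, which lets the two disks leave $R$ on opposite sides. It also provides the sphere $S_0$ in Lemma~\ref{group}. We do not know how to do without it.

(b) Lemma~\ref{enlarge} gives no bound on the number of handles of $C$. The corks of \cite{G} are simpler, each needing only one 2--handle on a thickened knot exterior. For comparison, Wakamaki \cite{W} has located an explicit cork of order two in $\CP\#8\CPb$. This suggests:
\end{Remarks}

\begin{ques}
Does one of Gompf's corks $C(r,s;m)$ embed $\Z$--effectively in a manifold homeomorphic to $\CP\#2\CPb$?
\end{ques}

\end{document}
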